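\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\def\V{{\bf V}}
\def\S{{\bf S}}
\def\la{\lambda}
\def\al{\alpha}
\def\ep{\epsilon}
\DeclareMathOperator{\ord}{ord}

\title{Negative coefficients in the $Q$-Kostka polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tudose and Zabrocki conjectured that the $Q$-Kostka polynomials $L_{\la\mu}(q)$ have non-negative coefficients. We show that this fails for the staircase $\mu=(n,\ldots,2,1)$ whenever $n\geq 12$, and that their monotonicity, growth and parabolic conjectures fail as well. Moreover, for every real number $0<q<1/2$ some $L_{\la\mu}(q)$ is negative.
\end{abstract}
\maketitle

\section{Introduction}

Schur's $Q$-functions $Q_\la[X]$, indexed by strict partitions, form a basis of the algebra $\Gamma$ generated by the odd power sums. Tudose and Zabrocki \cite{TZ} deformed the vertex operator that creates this basis and obtained an analog $G_\mu[X;q]\in\Gamma$ of the Hall-Littlewood functions. The coefficients in
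$$G_\mu[X;q]=\sum_\la L_{\la\mu}(q)\,Q_\la[X]$$
are the $Q$-Kostka polynomials. At $q=1$ they count marked shifted tableaux.

The central conjecture of \cite{TZ} is that $L_{\la\mu}(q)$ has non-negative coefficients, as the Kostka-Foulkes polynomials do. It is supported there by tables through degree $9$, and is proved when $\mu$ has two parts and when each part of $\mu$ is at least the sum of the later ones. Jiang, Jing and Liu \cite{JJL} found further formulas and a stability property for these polynomials. The spin Kostka polynomials of Wan and Wang \cite{WW} are a different family. We know of no earlier proof or disproof of the conjecture.

In this paper we show that the conjecture is false. We compute the lowest term of an infinite family of $Q$-Kostka polynomials, and find for instance
\begin{equation}\label{main}
L_{(15,14,13,8,7,6,5,4,3,2,1),\,(12,11,\ldots,2,1)}(q)=-8q^{12}+O(q^{13}).
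\end{equation}
So no statistic on marked shifted tableaux has these polynomials as its generating functions. The same example refutes the other three conjectures of \cite{TZ}.

One may then ask for less, namely that the numbers $L_{\la\mu}(q)$ be non-negative at a given real $q>0$. This is true for $q\geq1$, and we prove that it is false for every $q$ with $0<q<1/2$. All the polynomials used in that proof are positive at $q=1/2$. We have not been able to decide the range $1/2\leq q<1$.

Our method is to pass to an operator on ordinary Schur functions and to subtract an explicit approximate solution from its Morris-type recurrence. The approximate solution is modelled on the formula $H_{(1^n)}[X;q]=(q;q)_n\,e_n[X/(1-q)]$ for Hall-Littlewood functions. It is positive, but on suitable shapes it is smaller than the error, and the error alternates in sign. The search for such an error was suggested by work of Vilonen and Xue \cite{VX}, who found that tensor powers of the tangent bundle of a flag variety can have higher cohomology.

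Section 2 fixes notation and makes the reduction to Schur functions. Section 3 contains the counterexamples. Section 4 treats real values of $q$ and depends on Section 3 only through its first subsection. In Section 5 we give two positivity statements that do hold and list what remains open.

\section{Notation and Definitions}

\subsection{Symmetric functions and alphabets}\label{alph}
We follow \cite{M} for symmetric functions and \cite{TZ} for plethystic notation. An alphabet $W$ is specified by the values $p_k[W]$, and sums, products and quotients of alphabets are computed on these values. We have $p_k[\ep]=(-1)^k$, $\Omega[W]=\sum_n h_n[W]$, $s_\al[-\ep X]=s_{\al'}[X]$ and $q_n=h_n[(1-\ep)X]$. The Hall scalar product on $\Lambda$ is $\langle\,,\rangle$, the component of degree $n$ is $\Lambda_n$, and $[z^m]$ extracts a coefficient. The letters $\la,\mu$ denote strict partitions. Other partitions need not be strict.

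Three alphabets are used throughout:
$$A=(1-\ep)q,\qquad B=\frac{A}{1-A}=A+A^2+\cdots,\qquad D=B-A=A^2+A^3+\cdots.$$
Their even power sums vanish, so they are unchanged on multiplication by $-\ep$. The alphabet $A^k$ consists of $2^{k-1}$ copies each of $q^k$ and $-\ep q^k$. Hence skew Schur functions in $A$, $B$ or $D$ are generating functions of (super) tableaux and have non-negative coefficients. In particular
\begin{equation}\label{strip}
s_{\al/\beta}[A]=2^c q^{|\al/\beta|}
\end{equation}
if $\al/\beta$ has $c$ connected components and no $2\times2$ block, and $s_{\al/\beta}[A]=0$ if it has such a block.

Let $\al$ be a partition of $n\geq1$, and write $\ord$ for the order of a power series in $q$. In $s_\al[B]=\sum_\xi s_\xi[A]s_{\al/\xi}[D]$ only hooks $\xi$ contribute, so
\begin{equation}\label{ordB}
\ord s_\al[B]\geq 2n-(\al_1+\al_1'-1).
\end{equation}
Let $\eta(\al)$ be the partition that remains when the first row and the first two columns of $\al$ are deleted. We have
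\begin{equation}\label{split}
s_\al[B-\ep]=\sum_{\xi}s_\xi[A-\ep]\,s_{\al/\xi}[D],\qquad
s_\xi[A-\ep]=\sum_{k\leq\xi_1'}s_{\xi/(1^k)}[A].
\end{equation}
By \eqref{strip} only $\xi$ with $\xi_2\leq2$ contribute, and then $\al/\xi$ contains all the cells of $\eta(\al)$. Therefore
\begin{equation}\label{ordE}
\ord s_\al[B-\ep]\geq n-\al_1'+|\eta(\al)|.
\end{equation}

\subsection{Reduction to Schur functions}
Let $\mu$ have $n$ parts and let $Z_n=z_1+\cdots+z_n$. The generating function for $G_\mu$ in \cite[\S3.1]{TZ} and the Cauchy identity $\Omega[(1-\ep)Z_nX]=\sum_\la P_\la[Z_n]Q_\la[X]$ give
\begin{equation}\label{defL}
L_{\la\mu}(q)=[z^\mu]\,P_\la[Z_n]\prod_{i<j}\frac{(1-z_j/z_i)(1+qz_j/z_i)}{(1+z_j/z_i)(1-qz_j/z_i)},
\end{equation}
where $P_\la=2^{-\ell(\la)}Q_\la$ and each factor is expanded in powers of $z_j/z_i$.

Define operators on $\Lambda$ by
$$\V(z)P=\sum_m z^m\,\V_mP=P[X+(A-1)/z]\,\Omega[zX].$$
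For $A=0$ these are the Bernstein operators $\S_m$, and for $A=q$ they would be Jing's operators \cite{J}. For $\nu=(\nu_1,\ldots,\nu_n)$ put
\begin{equation}\label{defM}
M_{\al\nu}(q)=\langle \V_{\nu_1}\cdots\V_{\nu_n}1,s_\al\rangle
=[z^\nu]\,s_\al[Z_n]\prod_{i<j}\frac{(1-z_j/z_i)(1+qz_j/z_i)}{1-qz_j/z_i}.
\end{equation}

\begin{prop}\label{red}
Let $\delta=(n-1,\ldots,1,0)$. If $\nu$ is a partition with $n$ parts and $\al$ is a partition with at most $n$ parts, then $L_{\al+\delta,\nu+\delta}(q)=M_{\al\nu}(q)$.
\end{prop}

\begin{proof}
By \cite[III.8, Example 2]{M}, $P_{\al+\delta}[Z_n]=s_\al[Z_n]\,z^\delta\prod_{i<j}(1+z_j/z_i)$. Substitute this in \eqref{defL}.
\end{proof}

The adjoint of $\V_m$ for the Hall scalar product is
\begin{equation}\label{adj}
\V_m^*P=[z^m]\,P[X+z]\,\Omega[(A-1)X/z].
\end{equation}
It lowers degree by $m$. For $r\geq1$ let $\al^{(r)}=(\al_1+1,\ldots,\al_{r-1}+1,\al_{r+1},\al_{r+2},\ldots)$. Since $\V_m=\sum_i\S_{m+i}\,h_i[AX]^\perp$, straightening of Schur functions gives the Morris-type rule
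\begin{equation}\label{morris}
\V_m^*s_\al=\sum_{r\geq1}(-1)^{r-1}h_{\al_r-r+1-m}[AX]\,s_{\al^{(r)}},\qquad
h_i[AX]\,s_\kappa=\sum_{|\xi/\kappa|=i}s_{\xi/\kappa}[A]\,s_\xi .
\end{equation}

\section{The lowest term of $L_{\la\mu}(q)$ for a staircase $\mu$}

\subsection{An approximate solution}
For a partition $\al$ of $n$ write
$$M_\al(q)=M_{\al,(1^n)}(q)=L_{\al+\delta,(n,\ldots,2,1)}(q).$$
Let $\phi$ be the linear functional with $\phi(s_\al)=M_\al(q)$, so that $\phi(P)=\langle\V_1^n1,P\rangle$ on $\Lambda_n$. We compare it with evaluation at $B-\ep$ by setting
\begin{equation}\label{defpsi}
\psi(P)=\Omega[B]\,\phi(P)-P[B-\ep].
\end{equation}

\begin{prop}\label{rec}
If $P$ is homogeneous of positive degree, then
\begin{equation}\label{psirec}
\psi(P)=\psi(\V_1^*P)-P[B].
\end{equation}
Also $\psi(e_n)=\sum_{k>n}h_k[B]$ for $n\geq0$.
\end{prop}

\begin{proof}
Clearly $\phi(P)=\phi(\V_1^*P)$. The alphabet $W=B-\ep=-\ep/(1-A)$ satisfies $(A-1)W=\ep$. Write $P[W+z]=\sum_kc_kz^k$. By \eqref{adj},
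$$(\V_1^*P)[W]=[z^1]\frac{P[W+z]}{1+1/z}=\sum_{k\geq1}(-1)^{k-1}c_k=P[W]-P[W+\ep].$$
As $W+\ep=B$, this proves \eqref{psirec}. Finally $\V_1^*e_n=e_{n-1}$, so $\phi(e_n)=1$, while $e_n[B-\ep]=\sum_{k\leq n}h_k[B]$.
\end{proof}

\subsection{The lowest term of the error}
For a partition $\al$ of $n$ define
$$w(\al)=\al_1+2\al_1'+2\al_2',\qquad d(\al)=\tfrac12\bigl(3n+4-w(\al)\bigr).$$
Let $Y=y_1+y_2$. When $\al_1\geq2$ put
$$\chi(\al)=s_{\eta(\al)}[(1-\ep)Y]\;s_{(\al_1'-1,\,\al_2'-1)}[Y].$$
If moreover $n-\al_1=2j$ is even, let $N(\al)$ be the coefficient of $s_{(j,j)}[Y]=(y_1y_2)^j$ in the Schur expansion of $\chi(\al)$.

\begin{prop}\label{lead}
For every partition $\al$ of $n\geq1$ we have $\ord\psi(s_\al)\geq d(\al)$. If $\al_1\geq2$ and $n-\al_1=2j$, then the coefficient of $q^{d(\al)}$ in $\psi(s_\al)$ is $2(-1)^{j+1}N(\al)$.
\end{prop}

\begin{proof}
If $\al=(1^n)$, the order is at least $n+1\geq(n+3)/2=d(\al)$ by Proposition~\ref{rec}. Now let $\al_1\geq2$ and use induction on $n$. By \eqref{morris} and \eqref{psirec},
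\begin{equation}\label{step}
\psi(s_\al)=-s_\al[B]+\sum_{r\geq1}(-1)^{r-1}\sum_{|\xi/\al^{(r)}|=\al_r-r}s_{\xi/\al^{(r)}}[A]\;\psi(s_\xi).
\end{equation}
We bound the order of each term. By \eqref{ordB},
$$\ord s_\al[B]-d(\al)\geq\tfrac12(n-\al_1)+\al_2'-1,$$
and the right side is positive unless $\al=(n)$, where it is zero.

Consider a term of the double sum and put $i=\al_r-r$. By induction its order is at least
$$i+d(\xi)=d(\al)+\tfrac12\bigl(w(\al)-3+2i-w(\xi)\bigr).$$
Note that $w$ is a sum over cells: a cell contributes $1$ if it is in the first row, and a further $2$ if it is in one of the first two columns.

Suppose $r=1$. Then $w(\al^{(1)})=w(\al)-4-(\al_1-\al_2)$. Each of the $i$ added cells contributes at most $2$, except for the first two cells of the first row, which contribute $3$. At most $\max(2-\al_2,0)\leq\al_1-\al_2$ of these are added. So $w(\xi)\leq w(\al)-4+2i$, and the order of the term exceeds $d(\al)$.

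Suppose $r\geq2$, so that $\al_r\geq r\geq2$. Passing from $\al$ to $\al^{(r)}$ lengthens the first row by one and shortens each of the first two columns by one. Thus $w(\al^{(r)})=w(\al)-3$. Every added cell contributes at most $2$, with equality exactly when it lies in the first two columns. So the order is at least $d(\al)$, and the term can affect the coefficient of $q^{d(\al)}$ only if $\xi/\al^{(r)}$ lies in these columns. This proves the first assertion.

We turn to the coefficient. For $\al=(n)$ it is $[q^n](-h_n[B])=-2$, and $N(\al)=1$. For $\al_2=1$ no term of \eqref{step} contributes, and $N(\al)=0$ because $\chi(\al)=s_{(2j,0)}[Y]$ with $j>0$.

Let $\al_2\geq2$ and $\eta=\eta(\al)$. For $r\geq2$ with $\al_r\geq r$ put $t=r-1$. Then
$$i=\eta_t-t+1,\qquad \eta(\al^{(r)})=\eta^{(t)},$$
and every $t\geq1$ with $\eta_t-t+1\geq0$ arises in this way. The contributing $\xi$ have $|\xi|-\xi_1=2(j-1)$ and $\eta(\xi)=\eta^{(t)}$. They correspond to the two-row partitions $v=(\xi_1'-1,\xi_2'-1)$ that contain $u=(\al_1'-2,\al_2'-2)$ with $|v/u|=i$. The shape $\xi/\al^{(r)}$ is conjugate to a translate of $v/u$, so $s_{\xi/\al^{(r)}}[A]=q^is_{v/u}[1-\ep]$. Hence
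\begin{align*}
\sum_{r\geq2}(-1)^{r-1}\sum_\xi s_{\xi/\al^{(r)}}[1-\ep]\,\chi(\xi)
&=\sum_{t\geq1}(-1)^t\bigl(h_{\eta_t-t+1}\,s_{\eta^{(t)}}\bigr)[(1-\ep)Y]\;s_u[Y]\\
&=-s_\eta[(1-\ep)Y]\,s_u[Y]=-\frac{\chi(\al)}{y_1y_2},
\end{align*}
where we expanded the Jacobi-Trudi determinant of $s_\eta$ along its first column. By induction, the coefficient we want is $2(-1)^j$ times the coefficient of $s_{(j-1,j-1)}[Y]$ in this expression. That is $2(-1)^{j+1}N(\al)$.
\end{proof}

\begin{thm}\label{neg}
Let $\al$ be a partition of $n$ with $\al_1\geq2$, $n-\al_1=2j$ and $j>\ell(\al)$. Then
$$L_{\al+\delta,(n,\ldots,2,1)}(q)=2(-1)^{j+1}N(\al)\,q^{d(\al)}+O(q^{d(\al)+1}).$$
In particular, for every $n\geq12$,
$$L_{(2n-9,\,n+2,\,n+1,\,n-4,\,n-5,\ldots,1),\,(n,\ldots,2,1)}(q)=-8q^n+O(q^{n+1}).$$
\end{thm}

\begin{proof}
We have $|\eta(\al)|=2j+2-\al_1'-\al_2'$ and $d(\al)=n+j+2-\al_1'-\al_2'$. So \eqref{ordE} says that
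$$\ord s_\al[B-\ep]\geq d(\al)+j-\ell(\al)>d(\al).$$
Since $\Omega[B]=1+O(q)$, the first formula follows from \eqref{defpsi} and Proposition~\ref{lead}.

For the second take $\al=(n-8,4,4)$. Then $j=4$, $d(\al)=n$ and $\eta(\al)=(2,2)$. From $12s_{22}=p_1^4-4p_1p_3+3p_2^2$ we get $s_{22}[(1-\ep)Y]=4y_1y_2(y_1+y_2)^2$. Thus $\chi(\al)=4s_{53}[Y]+4s_{44}[Y]$ and $N(\al)=4$.
\end{proof}

The case $n=12$, $\al=(4,4,4)$ is \eqref{main}.

\begin{ex}
For small shapes the error is present but is outweighed. If $\al=(4,4)$, then $j=2$, $d(\al)=8$ and $\chi(\al)=2y_1y_2(y_1+y_2)^2$. So $\psi(s_\al)=-4q^8+\cdots$, whereas $s_\al[B-\ep]=16q^8+\cdots$. This gives $M_{(4,4)}(q)=12q^8+\cdots$, in agreement with a direct calculation from \eqref{morris}.
\end{ex}

\subsection{Consequences}
Besides positivity, three conjectures are stated in \cite[\S3.2 and \S4]{TZ}. Inequalities are coefficientwise.
\begin{enumerate}
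\item (Monotonicity) If $L'_{\la\mu}(q)=q^{n(\mu)-n(\la)}L_{\la\mu}(1/q)$, then $L'_{\la\mu}\geq2^{\ell(\nu)-\ell(\mu)}L'_{\la\nu}$ for strict $\nu\geq\mu$.
\item (Growth) Inserting into both $\la$ and $\mu$ a part that belongs to neither does not decrease $L_{\la\mu}(q)$.
\item (Parabolic positivity) The parabolic polynomials $L_{\la;\mu^*}(q)$ have non-negative coefficients when the concatenation of the sequence $\mu^*$ is a (strict) partition.
\end{enumerate}

\begin{cor}
All three statements are false.
\end{cor}

\begin{proof}
Let $\la,\mu$ be as in \eqref{main}. The coefficient of $q^{42}$ in $L'_{\la\mu}$ is $-8$, so (1) fails for $\nu=\la$. Statement (3) fails for $\mu^*=((12),(11),\ldots,(1))$, since then $L_{\la;\mu^*}=L_{\la\mu}$.

The pair $\la,\mu$ is obtained from $(15,14,13)$, $(12,11,10,9)$ by inserting the parts $1,\ldots,8$. To refute (2) it is therefore enough to show that $q^{13}$ divides
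$$L_{(15,14,13),(12,11,10,9)}=M_{(12,12,12),(9,9,9,9)}=M_{(12),(3,3,3,3)}.$$
The last equality comes from the substitution $z_i\mapsto1/z_{5-i}$ in \eqref{defM}. By \eqref{morris} this polynomial is $2q^9\sum_\xi M_{\xi,(3,3,3)}$, summed over hooks $\xi$ of size $9$ with at most three rows. Such a hook has $\xi_1\geq7$, so $\V_3^*s_\xi=h_{\xi_1-3}[AX]s_{\xi^{(1)}}$ is divisible by $q^4$.
\end{proof}

\begin{cor}
The number of sign changes in the coefficient sequence of $L_{\la\mu}(q)$ is unbounded.
\end{cor}

\begin{proof}
Suppose that $\al=(\beta,\gamma)$ and $\nu=(\sigma,\tau)$ are cut at the same position and that $|\beta|=|\sigma|$. The part of $s_\al[Z_n]$ of highest degree in the first group of variables is $s_\beta s_\gamma$, and the product in \eqref{defM} can only lower that degree. So $M_{\al\nu}=M_{\beta\sigma}M_{\gamma\tau}$. Adding a constant to all entries of both indices does not change $M$. It follows that every power $M_{(4,4,4)}(q)^k$ is a $Q$-Kostka polynomial.

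Now $M_{(4,4,4)}$ is negative for small $q>0$ and non-negative at $q=1$, so it has a positive root. By Descartes' rule its $k$th power has at least $k$ sign changes.
\end{proof}

\section{Negative values at real $q$}

\begin{thm}\label{real}
For every real $q$ with $0<q<1/2$ there is a partition $\al$ with $M_\al(q)<0$. Thus $G_\mu[X;q]$ is not $Q$-positive for some staircase $\mu$. On the other hand, $M_\al(1/2)$ is the number of standard tableaux of shape $\al$.
\end{thm}

The last assertion is immediate. At $q=1/2$ we have $p_1[A-1]=0$, so $\V_1$ commutes with multiplication by $p_1$ and $\V_1^n1=p_1^n$.

For the rest of this section fix a real number $0<q<1/2$. Since $p_k[D]=4q^{2k}/(1-2q^k)$ for odd $k$, the function $g(x)=\Omega[xD]$ is holomorphic and has no zeros for $|x|<q^{-2}$. Put
$$f(x)=\Omega[xB]=\frac{1+qx}{1-qx}\,g(x),\qquad c=\lim_{a\to\infty}q^{-a}h_a[B]=2g(1/q)>0.$$
The functional $\psi$ now takes real values, and Proposition~\ref{rec} still holds. We shall find the limit of $\psi(s_\al)$, suitably scaled, as the first row and then the first two columns of $\al$ become long.

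\subsection{A norm for which $\V_m$ is a contraction}
Let $\|\cdot\|$ and $\|\cdot\|_*$ be the norms for which the $p_\al$ are orthogonal and
$$\|p_\al\|^2=z_\al\,p_\al[1-A],\qquad\|p_\al\|_*^2=z_\al\,p_\al[1+B].$$
They are positive definite because $q<1/2$. They are dual under $\langle\,,\rangle$ because $(1-A)(1+B)=1$. The next lemma rests on an analog of Jing's commutation relations \cite{J}.

\begin{lem}\label{contr}
We have $\|\V_mP\|\leq\|P\|$ for all $m$ and $P$. For $k\geq1$, every eigenvalue of $\V_0^*$ on $\Lambda_k$ has modulus less than $1$.
\end{lem}

\begin{proof}
Let $\V_m^\dagger$ be the adjoint for $\|\cdot\|$ and let ${\bf U}(w)=\sum_mw^{-m}\V_m^\dagger$. Then
$${\bf U}(w)P=\Omega[-wX]\,P[X+(1-A)/w].$$
With $\Pi=\Omega[(z-w)X]\,P[X+(1-A)(1/w-1/z)]$ we find
$$\V(z){\bf U}(w)P=\Omega[(1-A)w/z]\,\Pi,\qquad{\bf U}(w)\V(z)P=\Omega[(1-A)z/w]\,\Pi.$$
Since $\Pi=P$ at $z=w$,
$$\frac wz\,\Omega[Aw/z]\,\V(z){\bf U}(w)P+\Omega[Az/w]\,{\bf U}(w)\V(z)P=\sum_{k\in\mathbb Z}(z/w)^k\,P.$$
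Take the coefficient of $(z/w)^m$ and pair it with $P$. This gives
$$\|P\|^2=\sum_{k\geq0}h_k[A]\left(\|\V_{m+k+1}^\dagger P\|^2+\|\V_{m-k}P\|^2\right).$$
Here $h_0[A]=1$ and $h_k[A]=2q^k>0$ for $k\geq1$, so $\|\V_mP\|\leq\|P\|$.

If $\|\V_0P\|=\|P\|$, then $\V_k^\dagger P=0$ for all $k\geq1$. So $P[X+(1-A)/w]=\Omega[wX]{\bf U}(w)P$ has no negative powers of $w$, and it must equal $P$. Iterating, $P[(1-A)W]=P[0]$ for every finite sum of variables $W$, so $P$ is constant. Hence $\V_0$ has norm less than $1$ on $\Lambda_k$ for $k\geq1$. Its transpose $\V_0^*$ has the same eigenvalues.
\end{proof}

\begin{lem}\label{apriori}
For $P\in\Lambda$ and $\theta>1$ there is a constant $C$ such that $|\psi(q_ae_bP)|\leq C\theta^a$ for all $a,b\geq0$.
\end{lem}

\begin{proof}
Let $F\in\Lambda_n$. Lemma~\ref{contr} gives $|\phi(F)|\leq\|F\|_*$. Also $F[B-\ep]=\langle e_n[X(1+B)],F\rangle$, and $\|e_n[X(1+B)]\|^2=h_n[1+B]\leq f(1)$. So it suffices to bound $\|q_ae_bP\|_*$, and we may take $P=h_{\gamma_1}\cdots h_{\gamma_l}$.

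Let $W=(1-\ep)x+w_1+\cdots+w_l$, where $x$ and the $w_i$ are complex numbers of modulus $1/\theta$. Then
$$\|e_b\,\Omega[XW]\|_*^2=[y^by'^b]\;\Omega\bigl[(W-\ep y)(\overline W-\ep y')(1+B)\bigr].$$
The series on the right is $1/(1-yy')$ times a function that is holomorphic and bounded, uniformly in $x$ and the $w_i$, on a bidisc of radius greater than $1$. So $\|e_b\Omega[XW]\|_*$ is bounded independently of $b$, $x$ and the $w_i$. As $q_ae_bP$ is the coefficient of $x^aw^\gamma$ in $e_b\Omega[XW]$, Cauchy's estimate completes the proof.
\end{proof}

\subsection{A long first row}
We need two product rules:
\begin{align}
\V_m^*(e_bP)&=e_b\,\V_m^*P+e_{b-1}\,\V_{m-1}^*P,\label{erule}\\
\V_1^*(h_aP)&=\sum_{i\geq0}q^{a-1+i}\,q_{a-1+i}\,h_i^\perp P-\sum_{i\geq1}h_{a+i}\,\V_{1+i}^*P\qquad(a\geq1).\label{hrule}
\end{align}
The first is clear from \eqref{adj}. For the second, \eqref{adj} gives $\V_1^*(h_aP)=\sum_{k\leq a}h_k\V^*_{1-a+k}P$. The same sum taken over all $k$ is $[z^{1-a}]P[X+z]\Omega[AX/z]$, which is the first sum in \eqref{hrule}.

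\begin{lem}\label{row}
For every $P\in\Lambda$ the limit $\rho(P)=\lim_{a\to\infty}q^{-a}\psi(h_aP)$ exists, and
\begin{equation}\label{rho}
\rho(P)=-c\,P[B]-\sum_{i\geq1}q^i\rho(\V_{1+i}^*P).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $P$ is homogeneous. We use induction on $\deg P$ three times.

{\bf Step 1.} We claim that $\psi(e_bP)\to0$ as $b\to\infty$. For $P=1$ this follows from Proposition~\ref{rec}. In general \eqref{psirec} and \eqref{erule} give
$$\psi(e_bP)=\psi(e_{b-1}\V_0^*P)+\psi(e_b\V_1^*P)-e_b[B]P[B].$$
The last two terms tend to $0$, the first of them by induction. The claim follows because $\V_0^*$ has spectral radius less than $1$ in positive degree.

{\bf Step 2.} Fix $1<\theta<1/q$. We claim that $\psi(h_ae_bP)=O((q\theta)^a)$ uniformly in $b$. The case $a=0$ is covered by Lemma~\ref{apriori}. For $a\geq1$ apply \eqref{psirec}, and then \eqref{hrule} with $e_bP$ in place of $P$. Since
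$$h_i^\perp(e_bP)=e_b\,h_i^\perp P+e_{b-1}\,h_{i-1}^\perp P,$$
the first sum contributes $O((q\theta)^a)$ by Lemma~\ref{apriori}. So does the second, by \eqref{erule} and induction. The remaining term $h_a[B]e_b[B]P[B]$ is $O(q^a)$.

{\bf Step 3.} By Steps 1 and 2 and dominated convergence,
$$\psi(q_aP)=\sum_{k=0}^a\psi(h_ke_{a-k}P)\longrightarrow0\qquad(a\to\infty).$$
So \eqref{psirec} and \eqref{hrule} give
$$\psi(h_aP)=o(q^a)-\sum_{i\geq1}\psi(h_{a+i}\V^*_{1+i}P)-h_a[B]P[B].$$
Divide by $q^a$ and use induction.
\end{proof}

\subsection{Two long columns}
Let $Y=y_1+y_2$ and $Y^*=1/y_1+1/y_2$. Define a power series $T(P)$ in $y_1,y_2$, depending linearly on $P$, by
\begin{equation}\label{defT}
\rho\bigl(\Omega[-\ep YX]P\bigr)=\sum_{b_1,b_2}y_1^{b_1}y_2^{b_2}\rho(e_{b_1}e_{b_2}P)
=-c\,\frac{f(y_1)f(y_2)}{1+qy_1y_2}\,T(P).
\end{equation}

\begin{lem}\label{cols}
The series $T(P)$ is a polynomial in $y_1,y_2$ divided by a polynomial in $y_1y_2$ that has no zeros for $|y_1y_2|\leq1/q$. When $qy_1y_2=-1$ we have $T(P)=P[U]$, where $U=(q-\ep Y^*)(1+B)$.
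\end{lem}

\begin{proof}
Put $\widetilde\V_m=\V_m^*+(y_1+y_2)\V_{m-1}^*+y_1y_2\V_{m-2}^*$. By \eqref{erule} and \eqref{rho},
\begin{equation}\label{Teq}
T(P)+\sum_{i\geq1}q^i\,T(\widetilde\V_{1+i}P)=(1+qy_1y_2)\,P[B].
\end{equation}
In particular $T(1)=1$. The left side is $T((1+qy_1y_2\V_0^*)P)$ plus terms involving functions of lower degree. By Lemma~\ref{contr}, $1+qy_1y_2\V_0^*$ is invertible in positive degree when $|y_1y_2|\leq1/q$. Induction on the degree proves the first assertion. It also shows that on the curve $qy_1y_2=-1$ the functional $T$ is determined by \eqref{Teq} and $T(1)=1$.

It remains to check that evaluation at $U$ satisfies \eqref{Teq} on this curve. Since $(A-1)U=-q+\ep Y^*$,
$$(1+y_1z)(1+y_2z)\,\Omega[(A-1)U/z]=y_1y_2\,z^2(1-q/z).$$
Writing $P[U+z]=\sum_kc_kz^k$, we get $(\widetilde\V_{1+i}P)[U]=y_1y_2(c_{i-1}-qc_i)$ from \eqref{adj}. The sum in \eqref{Teq} telescopes to $qy_1y_2c_0=-P[U]$, as required.
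\end{proof}

Fix a partition $\eta$. For large $b$ and then large $a$, let $\al(a,b)=(a,\kappa)$, where $\kappa'=(b,b,\eta_1',\eta_2',\ldots)$. Thus $\eta(\al(a,b))=\eta$. Let $F(y)=g(y)/(1-qy)$ and $t_0=\sqrt{-1}\,q^{-1/2}$. For $P\in\Lambda$ define
$$I(P)=-c\oint_{|\zeta|=1}(1-\zeta^{-2})\,F(y_1)F(y_2)\,P[(q+Y^*)B]\,d\zeta,\qquad y_1=t_0\zeta,\quad y_2=t_0/\zeta,$$
where $d\zeta$ denotes the uniform probability measure on the circle.

\begin{prop}\label{limit}
We have $\displaystyle\lim_{b\to\infty}\,\lim_{a\to\infty}\,(-q)^{-b}q^{-a}\,\psi(s_{\al(a,b)})=I(s_\eta)$.
\end{prop}

\begin{proof}
The Bernstein operators and their conjugates give
$$s_{(a,\kappa)}=\sum_i(-1)^ih_{a+i}\,e_i^\perp s_\kappa,\qquad
s_\kappa=[y_1^by_2^b]\,(1-y_2/y_1)\,\Omega[-\ep YX]\,s_\eta[X+\ep Y^*].$$
So $q^{-a}\psi(s_{\al(a,b)})$ tends to $\rho(s_\kappa[X-q])$. By \eqref{defT} this is the coefficient of $y_1^by_2^b$ in
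$$-c\,(1-y_2/y_1)\,F(y_1)F(y_2)\,\frac{T\bigl(s_\eta[X-q+\ep Y^*]\bigr)}{1+qy_1y_2}.$$
Put $y_1=t\zeta$, $y_2=t/\zeta$ and average over $|\zeta|=1$. We want the coefficient of $t^{2b}$ in the resulting even function of $t$. By Lemma~\ref{cols} this function is meromorphic in a disc of radius greater than $q^{-1/2}$. Apart from $t=0$, its only possible poles there are simple poles at $\pm t_0$. On the curve $qy_1y_2=-1$ the numerator is evaluated by Lemma~\ref{cols}, and
$$U-q+\ep Y^*=(q-\ep Y^*)B=(q+Y^*)B.$$
So the coefficient is $(-q)^bI(s_\eta)+o(q^b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{real}}
Suppose that $M_\al(q)\geq0$ for all $\al$.

{\bf Step 1.} There is a constant $C_0$, depending only on $q$, such that for $\al=\al(a,b)$
\begin{equation}\label{stable}
s_\al[B-\ep]\leq C_0\,q^{a+b}\,s_\eta[D].
\end{equation}
To see this, consider a contributing $\xi$ in \eqref{split}. It is determined by the number $i$ of cells of $\al/\xi$ in the first row, and the numbers $j_1,j_2$ of its other cells in the first and second columns. Cutting a tableau into four pieces gives
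$$s_{\al/\xi}[D]\leq h_i[D]\,e_{j_1}[D]\,e_{j_2}[D]\,s_\eta[D].$$
The shape $\xi/(1^k)$ has at most two components, so \eqref{strip} gives $s_\xi[A-\ep]\leq4q^{|\xi|-\xi_1'}/(1-q)$. Also $|\xi|-\xi_1'\geq a+b-1-i-j_2$. Summing over $i,j_1,j_2$ proves \eqref{stable} with $C_0=4g(1)g(1/q)^2/(q-q^2)$.

By our assumption and \eqref{defpsi}, $\psi(s_\al)\geq-C_0q^{a+b}s_\eta[D]$. Apply Proposition~\ref{limit} along even $b$ and along odd $b$. We obtain $|I(s_\eta)|\leq C_0s_\eta[D]$ for every $\eta$. Products of complete symmetric functions are Schur positive, and $h_k[D]=O(q^{7k/4})$. So for each fixed $m\geq0$,
\begin{equation}\label{upper}
|I(h_kh_{k+m})|\leq C_0\,h_k[D]\,h_{k+m}[D]=O(q^{7k/2})\qquad(k\to\infty).
\end{equation}

{\bf Step 2.} We now estimate the same quantity directly. Let $W=(q+Y^*)B$ with $y_1=t_0\zeta$ and $y_2=t_0/\zeta$. The series $\sum_kh_k[W]x^k=f(qx)f(x/y_1)f(x/y_2)$ is meromorphic for $|x|<q^{-2}$. Its only possible poles there are $y_1/q$ and $y_2/q$, of modulus $q^{-3/2}$. Moving the contour in Cauchy's formula to $|x|=q^{-7/4}$ gives, uniformly for $|\zeta|=1$, $\zeta\neq\pm1$,
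$$(t_0/q)^k(\zeta-\zeta^{-1})\,h_k[W]=u(\zeta)\zeta^{-k}-u(\zeta^{-1})\zeta^k+O(q^{k/4}),$$
where
$$u(\zeta)=-c\,(\zeta+\zeta^{-1})\,f(t_0\zeta)\,g(\zeta^2/q).$$
By symmetry under $\zeta\mapsto\zeta^{-1}$, the factor $1-\zeta^{-2}$ in the definition of $I$ may be replaced by $-\frac12(\zeta-\zeta^{-1})^2$. The Riemann-Lebesgue lemma then gives
$$\lim_{k\to\infty}(t_0/q)^{2k+m}I(h_kh_{k+m})=-\frac c2\oint\Phi(\zeta)\,(\zeta^m+\zeta^{-m})\,d\zeta,$$
where $\Phi(\zeta)=F(t_0\zeta)F(t_0/\zeta)u(\zeta)u(\zeta^{-1})$. The function $\Phi$ is continuous, is invariant under $\zeta\mapsto\zeta^{-1}$, and vanishes only where $\zeta^2=-1$. So the limit is non-zero for some $m\geq0$. For this $m$ and large $k$, $|I(h_kh_{k+m})|$ is at least a positive constant times $q^{3k}$. This contradicts \eqref{upper}. \qed

\section{Positivity that remains}

The first statement is proved in the same way as Panyushev's lemma for Lusztig's $q$-analogs of weight multiplicity \cite[\S1]{P}.

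\begin{prop}\label{shift}
For all $\la,\mu$ the polynomial $L_{\la\mu}(q)$ has non-negative integer coefficients in powers of $q-1$. In particular $L_{\la\mu}(q)\geq0$ for real $q\geq1$.
\end{prop}

\begin{proof}
We have
$$\frac{(1-x)(1+qx)}{(1+x)(1-qx)}=1+2(q-1)\sum_{k\geq1}\bigl(q^{k-1}-q^{k-2}+\cdots+(-1)^{k-1}\bigr)x^k.$$
Pairing consecutive powers of $q$ shows that each coefficient lies in $\mathbb N[q-1]$. Since $P_\la[Z_n]$ has non-negative coefficients, the result follows from \eqref{defL}.
\end{proof}

\begin{prop}
Let $\mu$ have $n$ parts, with $\mu_i-\mu_{i+1}\geq n-2$ for $i<n$. If $\ell(\la)\geq n-1$, then $L_{\la\mu}(q)\in\mathbb N[q]$. Consequently the positivity conjecture holds when $\ell(\mu)\leq3$.
\end{prop}

\begin{proof}
We may assume $\ell(\la)\leq n$. Write $\la=\al+\delta$ and $\mu=\nu+\delta$. For $\gamma\in\mathbb Z^n$ let
$$K_{\al\gamma}(q)=[z^\gamma]\,s_\al[Z_n]\prod_{i<j}\frac{1-z_j/z_i}{1-qz_j/z_i}.$$
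Broer's criterion (\cite{B}; see \cite[\S1.1]{P} for this form) says that $K_{\al\gamma}(q)\in\mathbb N[q]$ if $\gamma_i-\gamma_j\geq-1$ for all $i<j$. By Proposition~\ref{red}, $L_{\la\mu}=\sum_Sq^{|S|}K_{\al,\gamma(S)}$. Here $S$ runs over sets of positive roots, and $\gamma(S)$ is $\nu$ plus the sum of the roots in $S$. For $i<j$,
$$\gamma(S)_i-\gamma(S)_j\geq\nu_i-(i-1)-\nu_j-(n-j)=\mu_i-\mu_j-(n-1)\geq-1.$$
When $n\leq3$ the only remaining case is $\ell(\la)=1$, and then $L_{\la\mu}(q)=2^{n-1}q^{n(\mu)}$ by \cite[\S3.2]{TZ}.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The set of real $q>0$ at which every $L_{\la\mu}(q)$ is non-negative contains $[1,\infty)$ by Proposition~\ref{shift}, and is contained in $[1/2,\infty)$ by Theorem~\ref{real}. We expect that it equals $[1/2,\infty)$, but we have no proof.

\item We do not claim that \eqref{main} is the smallest counterexample. Nor do we know whether some fixed lower bound on the gaps $\mu_i-\mu_{i+1}$ restores positivity.

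\item The rule \eqref{morris} holds for any alphabet $A$. For $A=-\ep t$ it gives $M_{221}=t^3+3t^4+t^5$ and $M_{32}=2t^4+2t^5+t^6$, and then
$$M_{222}=tM_{221}+(t-1)M_{32}=-t^4+3t^5+2t^6+t^7.$$
By the symmetrization formula for Hall-Littlewood polynomials, the coefficient of $s_{(6,6,6,4,4,4)}$ in $P_{(10,8,6,4,2)}[X;-t]$ is
$$t^{15}M_{222}(1/t)=t^8+2t^9+3t^{10}-t^{11}.$$
This contradicts a conjecture of Stanley, recorded in \cite[\S1.3]{BDHT}, that $P_\la[X;-t]$ is Schur positive when the parts of $\la$ differ by at least $2$.
\end{enumerate}

\end{document}
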